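# Sharp decay thresholds for the inhomogeneous wave kinetic equation near vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ampatzoglou, Miller, Pavlović and Tasković proved small-data global well-posedness of the inhomogeneous four-wave kinetic equation in $\langle x\rangle^{-p}\langle v\rangle^{-q}L^\infty$ for $d=3$, $p>1$, $q>3$. We show that the exact range, in every dimension $d\ge2$, is $p>1/2$ and $q>d-3/2$. Outside this range, endpoints included, norm inflation occurs. At $p=1/2$ small solutions are still global but can grow like a power of time. For $d\ge 3$ we replace the spatial weight by a scaling-critical Lorentz norm. We also solve the associated hierarchy without any admissibility assumption.

## 1. Introduction

Let $d\ge2$ and $q_*=d-\frac32$. We study
$$\partial_tf+v\cdot\nabla_xf=\mathcal C[f],\qquad f(0)=f_0,\qquad x,v\in\mathbb R^d. \tag{1}$$
For a function $F$ of velocity, write $F_i=F(v_i)$ with $v_0=v$. Then
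$$\mathcal C[F]=\mathcal G[F]+\nu[F]F,\qquad \mathcal G[F]=\int F_1F_2F_3\,d\mu,\qquad \nu[F]=\int(F_2F_3-F_1F_2-F_1F_3)\,d\mu,$$
where
$$d\mu=\delta(v+v_1-v_2-v_3)\,\delta(|v|^2+|v_1|^2-|v_2|^2-|v_3|^2)\,dv_1dv_2dv_3 .$$
The equation is invariant under
$$f\mapsto\alpha^{1/2}\beta^{q_*}f(\alpha t/\beta,\alpha x,\beta v),\qquad \alpha,\beta>0. \tag{2}$$

Put $T_tu(x,v)=u(x-tv,v)$ and $f^\sharp(t)=T_{-t}f(t)$. A *solution* means a mild solution: $f^\sharp(t)=f_0+\int_0^t\mathcal C[f]^\sharp ds$, with absolutely convergent integrals.

A *weight* is a function $m(x,v)=\psi(|x|)\phi(|v|)$, where $\psi,\phi:[0,\infty)\to(0,\infty)$ are nonincreasing and, for some constant $D$,
$$\psi(r/\sqrt2)\,\phi(s/\sqrt2)\le D\,\psi(r)\phi(s)\qquad(r,s\ge0).$$
Let $X_m$ be the space of Borel functions with $\|u\|_m=\sup|u|/m<\infty$. For $m=\langle x\rangle^{-p}\langle v\rangle^{-q}$ we write $X_{p,q}$ and $\|\cdot\|_{p,q}$. An *$X_m$-solution* is a solution with $\|f^\sharp(t)\|_m$ locally bounded in $t$.

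### Previous results

- Ampatzoglou [1] proved small-data global well-posedness with Gaussian weights for $d=2,3$.
- Ampatzoglou, Miller, Pavlović and Tasković [5], adapting ideas of Toscani [12], proved it in $X_{p,q}$ for $d=3$, $p>1$, $q>3$. They solved the hierarchy for admissible data, meaning consistent sequences of symmetric probability densities. They proved uniqueness for the hierarchy when the norms obey a geometric bound with a sufficiently small ratio.
- Ampatzoglou and Léger [2] constructed global scattering solutions for $d=3$ without spatial weights. They treat small dispersive data, using collision estimates that involve the $L^1_v$ and $\langle v\rangle^{-3}L_v^\infty$ norms.
- For the spatially homogeneous equation, the local theory of Germain, Ionescu and Tran [8] has the threshold $q>d-1$. See [3, 4, 13] for extensions and for ill-posedness with other kernels or dispersion relations.

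To my knowledge, [2] and [5] are the best previous results for (1) near vacuum, and no sharp threshold was known.

### New results

**Theorem 1 (well-posedness).** Let $d\ge2$, $p>\frac12$ and $q>q_*$. There is $\varepsilon>0$ such that each $f_0$ with $\|f_0\|_{p,q}\le\varepsilon$ has a global solution, unique among all $X_{p,q}$-solutions. Moreover:

1. Two such solutions satisfy $\sup_t\|f^\sharp(t)-g^\sharp(t)\|_{p,q}\le2\|f_0-g_0\|_{p,q}$.
2. $f^\sharp(t)$ converges in $X_{p,q}$ as $t\to\infty$.
3. If $f_0\ge0$, then $f\ge0$.
4. Total mass, momentum and energy are conserved if $\langle v\rangle^kf_0\in L^1$ for $k=0,1,2$ respectively.

The same conclusions hold in $X_m$, for any weight $m$, under the scale-invariant condition
$$D^{1/2}\,\|f_0\|_m\,\|\psi\|_{L^2(0,\infty)}\int_0^\infty\phi(r)r^{d-5/2}dr\le c_d. \tag{3}$$

For $d=3$ both thresholds of [5] are halved. The new range includes the Rayleigh–Jeans tail $|v|^{-2}$ and the Kolmogorov–Zakharov tails $|v|^{-7/3}$ and $|v|^{-3}$. It also goes below the homogeneous threshold $d-1$. The collision integrals may then diverge at $t=0$, but they are integrable in time.

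**Theorem 2 (sharpness).** Let $d\ge2$ and $p,q\ge0$, and suppose $p\le\frac12$ or $q\le q_*$. For every $\varepsilon>0$ there are $\tau>0$ and $0\le f_0\in C_c^\infty(\mathbb R^{2d})$ such that (1) has a unique continuous, rapidly decreasing solution on $[0,\tau]$, and
$$\|f_0\|_{p,q}\le\varepsilon,\qquad f(\tau,0,0)\ge1/\varepsilon .$$
If $q\le q_*$, one can take $\tau\le\varepsilon$.

**Theorem 3 (the endpoint $p=\frac12$).** Let $d\ge2$, $q>q_*$, and let $\varepsilon$ be small. If $\|f_0\|_{1/2,q}\le\varepsilon$, there is a unique global $X_{1/2,q}$-solution, and $\sup|f(t)|\le C\varepsilon\langle t\rangle^{C\varepsilon^2}$. For some smooth nonnegative datum of this size, $f(t,0,0)\ge c\varepsilon t^{c\varepsilon^2}$ for all $t\ge1$.

For the next result let $d\ge3$, fix $\ell>d-\frac53$, and set
$$\rho=\tfrac{3d}2,\qquad\sigma=\tfrac{3d}{3d-4},\qquad\|f\|_S=\|\langle v\rangle^\ell f\|_{L^2_tL^\infty_xL^\rho_v}+\|f\|_{L^6_tL^{3d}_xL^\sigma_v},$$
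with $t\in(0,\infty)$. Here functions are defined almost everywhere.

**Theorem 4 (no spatial weight).** Let $d\geq3$. If $\|T_tf_0\|_S$ is small, then (1) has a unique solution in $S$. Statements 3 and 4 of Theorem 1 hold. If also $f_0\in L^r_{x,v}$ for some $1\le r\le\infty$, then $f^\sharp(t)$ converges in $L^r_{x,v}$. For a suitable $\ell$, the smallness hypothesis holds whenever
$$|f_0(x,v)|\le\Psi(x)\langle v\rangle^{-q},\qquad q>q_*,\qquad\|\Psi\|_{L^{2d,2}(\mathbb R^d)}\text{ is small}. \tag{4}$$

The Lorentz space $L^{2d,2}$ is critical for the spatial scaling in (2). Data satisfying (4) may be unbounded and need not be integrable in $x$ or in $v$. For $d=3$ and $\ell=14/9$, Hölder's inequality also gives
$$\|T_tf_0\|_S\lesssim\|f_0\|_{L^1}+\|\langle v\rangle^2f_0\|_{L^\infty}+\sup_t\langle t\rangle^3\|T_tf_0\|_{L^\infty_xL^1_v},$$
so data with the usual dispersive decay are covered as well.

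The hierarchy of [5] is recalled in Section 7. For a Borel function $u$ on $(\mathbb R^{2d})^k$, put $\|u\|_{(k)}=\sup|u|/m^{\otimes k}$ with $m=\langle x\rangle^{-p}\langle v\rangle^{-q}$.

**Theorem 5 (hierarchy).** Let $d\ge2$, $p>\frac12$ and $q>q_*$. There is $K=K(d,p,q)$ with the following property. For arbitrary data with $\|f_0^{(k)}\|_{(k)}\le B\lambda^k$ and $2K\lambda^2<1$, the hierarchy has a global solution with
$$\sup_t\|f^{(k)\sharp}(t)\|_{(k)}\le B\lambda^k(1-2K\lambda^2)^{-k/2}.$$
On any interval $[0,T]$, solutions are unique in the class $\sup_t\|f^{(k)\sharp}(t)\|_{(k)}\le CR^k$, for every $R<\infty$.

I do not determine whether small data outside the range of Theorems 1 and 3 can blow up in finite time. Theorem 4 is not proved for $d=2$.

## 2. The collision estimate

We use Carleman's parametrization $v_2=v+a$, $v_3=v+b$, $v_1=v+a+b$, in which
$$d\mu=\delta(2a\cdot b)\,da\,db=\frac{da}{2|a|}\,d\mathcal H^{d-1}|_{a^\perp}(b).$$
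The four velocities form a rectangle, so
$$|v_0-\xi|^2+|v_1-\xi|^2=|v_2-\xi|^2+|v_3-\xi|^2\qquad\text{for all }\xi\in\mathbb R^d. \tag{5}$$

The maps $(v,a,b)\mapsto(v,b,a)$ and $(v,a,b)\mapsto(v+a,-a,b)$ preserve $dv\,d\mu$. Together they permute the vertices transitively. In particular, changing $f$ on a null set changes the collision integrals only on a null set. Thus Theorems 1 and 3 also hold with essential suprema.

Let $\mathcal A[F]$ be $\mathcal C[F]$ with each of its four integrands replaced by its absolute value. Define
$$\|F\|_{\mathcal R}=\sup_\Pi\int_\Pi|F|\,d\mathcal H^{d-1},$$
where $\Pi$ ranges over affine hyperplanes. Radon transforms were used for this equation in a different way, through $TT^*$ arguments, in [8].

**Lemma 1.** For distinct $i,j\in\{1,2,3\}$ and every $v$, we have $\int|F_iF'_j|\,d\mu\le C_d\|F\|_{\mathcal R}\|F'\|_{\mathcal R}$.

*Proof.* By symmetry take $i=2$. For fixed $a$, both $v_1$ and $v_3$ range over hyperplanes. So the integral is at most $\frac12\|F'\|_{\mathcal R}$ times
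$$\int\frac{|F(v+a)|}{|a|}da=\frac1{|\mathbb S^{d-2}|}\int_{\mathbb S^{d-1}}\int_{v+\omega^\perp}|F|\,d\mathcal H^{d-1}d\omega\le\frac{|\mathbb S^{d-1}|}{|\mathbb S^{d-2}|}\|F\|_{\mathcal R}.$$
The equality follows from polar coordinates. ∎

We need two elementary facts about nonnegative nonincreasing functions $\alpha,\beta,H$:
$$\alpha(r)\beta(s)\le\alpha(r)\beta(r)+\alpha(s)\beta(s),\qquad\big\|H(|\cdot-\xi|)\big\|_{\mathcal R}=|\mathbb S^{d-2}|\int_0^\infty H(r)r^{d-2}dr. \tag{6}$$
For the first, consider separately $r\le s$ and $s\le r$. For the second, the supremum is attained on hyperplanes through $\xi$.

Fix $t>0$ and $z=(x,v)$. Set
$$\xi=v+x/t,\qquad z_i=\big(t(\xi-v_i),v_i\big). \tag{7}$$
Then $z_0=z$ and $f(t,x+tv,v_i)=f^\sharp(t,z_i)$. For a weight $m$ define
$$M(w)=\psi(t|w-\xi|)\,\phi(|w|),\qquad n_m(t)=\int_0^\infty\psi(tr)\phi(r)r^{d-2}dr.$$
Thus $M_i=m(z_i)$.

**Lemma 2.** We have $\|M\|_{\mathcal R}\le C_dn_m(t)$ and
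$$\mathcal A[M](v)\le C_dD\,n_m(t)\,\|M\|_{\mathcal R}\,m(z).$$
In particular, $\mathcal A[M](v)\le\kappa_m(t)m(z)$, where $\kappa_m=C_d^2D\,n_m^2$.

*Proof.* Let $H(r)=\psi(tr)\phi(r)$ and $B(w)=H(|w|)+H(|w-\xi|)$. By (6), $M\le B$ and $\|B\|_{\mathcal R}\lesssim n_m(t)$.

By (5),
$$\max_{i=2,3}|v_i|\ge|v|/\sqrt2,\qquad\max_{i=2,3}t|v_i-\xi|\ge|x|/\sqrt2.$$
Apply the doubling condition to the two factors of $M_2M_3$ at which these maxima are attained, and apply (6) to the other two. This gives
$$M_2M_3\le D\,m(z)\,\psi\Big(t\min_{i=2,3}|v_i-\xi|\Big)\phi\Big(\min_{i=2,3}|v_i|\Big)\le D\,m(z)(B_2+B_3).$$
Hence
$$\mathcal A[M](v)\le m(z)\int\big[(D+1)M_1(B_2+B_3)+M_2B_3\big]d\mu,$$
and Lemma 1 finishes the proof. ∎

Minkowski's inequality gives
$$\|n_m\|_{L^2(0,\infty)}\le\|\psi\|_{L^2(0,\infty)}\int_0^\infty\phi(r)r^{d-5/2}dr. \tag{8}$$
For $X_{p,q}$, the right side is finite exactly when $p>\frac12$ and $q>q_*$.

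## 3. Proof of Theorem 1

Let $I\subset[0,\infty)$ be a closed interval, possibly unbounded, with left endpoint $t_0$. The datum is now $u_0=f^\sharp(t_0)$. When $\nu[f]^\sharp$ is integrable in time, variation of constants along characteristics turns the equation into
$$f^\sharp(t)=e^{\int_{t_0}^t\nu[f]^\sharp}u_0+\int_{t_0}^te^{\int_s^t\nu[f]^\sharp}\,\mathcal G[f]^\sharp(s)\,ds. \tag{9}$$

**Lemma 3.** Let $m$ be a weight with $K=\int_I\kappa_m<\infty$.

(a) If $24K\|u_0\|_m^2\le1$, there is a solution on $I$ with
$$\|f^\sharp(t)\|_m\le2\|u_0\|_m,\qquad\|f^\sharp(t)-u_0\|_m\le8K\|u_0\|_m^3.$$
On such data the map $u_0\mapsto f^\sharp(t)$ is $2$-Lipschitz.

(b) $X_m$-solutions of any size are unique. If $u_0\ge0$, then $f\ge0$. If $u_0$ is continuous, then $f$ is continuous, and so is $\nu[f](t,\cdot,\cdot)$ for almost every $t$.

(c) Let $f$ be a solution with $\sup_I\|f^\sharp\|_m\le B$, and let $L=e^{3K(B+1)^2}$. If $\|\tilde u_0-u_0\|_m<1/L$, then $\tilde u_0$ has a solution $\tilde f$ on $I$, and $\sup_I\|\tilde f^\sharp-f^\sharp\|_m\le L\|\tilde u_0-u_0\|_m$.

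*Proof.* Lemma 2 and trilinearity give, at each time,
$$\|\mathcal C[f]^\sharp\|_m\le\kappa_m\|f^\sharp\|_m^3,\qquad\|\mathcal C[f]^\sharp-\mathcal C[g]^\sharp\|_m\le3\kappa_m\max(\|f^\sharp\|_m,\|g^\sharp\|_m)^2\|f^\sharp-g^\sharp\|_m. \tag{10}$$
In particular, $t\mapsto f^\sharp(t)\in X_m$ is continuous for every $X_m$-solution.

(a) If $\|u_0\|_m\le r$ and $24Kr^2\le1$, the Picard map preserves the ball of radius $2r$. Its Lipschitz constant there is at most $12Kr^2\le\frac12$. All the claims follow.

(b) Uniqueness follows from (10) and Gronwall's inequality. Consequently, on a compact interval, every $X_m$-solution is obtained by finitely many applications of (a).

Translating $z$ by $\zeta$ translates each $z_i$ by $\zeta$, and $m(\cdot+\zeta)\lesssim m$ for $|\zeta|\le1$. So, for continuous data, dominated convergence shows that the Picard iterates are continuous. Their uniform limit $f$ is therefore continuous. The same domination applies to $\nu[f](t)$ whenever $n_m(t)<\infty$.

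If $u_0\ge0$, use (9) and the bound $(F_1F_2F_3)_-\le\sum_i(F_i)_-\prod_{j\ne i}|F_j|$. On compact intervals they give
$$\|f_-^\sharp(t)\|_m\le C\int_{t_0}^t\kappa_m\|f_-^\sharp\|_m\,ds.$$
Hence $f_-=0$.

(c) As long as $\|\tilde f^\sharp\|_m\le B+1$, Gronwall's inequality gives $\|\tilde f^\sharp-f^\sharp\|_m\le L\|\tilde u_0-u_0\|_m<1$. By continuity this bound persists while $\tilde f$ exists. Part (a) then continues $\tilde f$ across a finite partition of $I$ into intervals with $24(B+1)^2\int\kappa_m\le1$. ∎

Next we propagate additional decay. Put $\Theta[F]=\sup_v\sum_{1\le i<j\le3}\int|F_iF_j|\,d\mu$.

**Lemma 4.** Let $f^0=0,f^1,f^2,\dots$ converge almost everywhere to a solution $f$ on $I$, and suppose
$$|(f^{n+1})^\sharp(t)|\le C|u_0|+C\int_{t_0}^t\mathcal A[f^n]^\sharp ds.$$
Suppose also that $\Theta[f^n(t,x,\cdot)]$ and $\Theta[f(t,x,\cdot)]$ are at most $\vartheta(t)$ almost everywhere, with $\vartheta\in L^1(I)$. Let $W=\langle v\rangle^k$ or $W=\langle(x,v)\rangle^k$ with $k\ge0$, and let $1\le r\le\infty$.

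If $Wu_0\in L^r$, then $W\mathcal A[f]^\sharp\in L^1(I;L^r_{x,v})$. In particular, $Wf^\sharp(t)$ is bounded in $L^r$ and converges there at the right end of $I$. The conservation laws of Theorem 1 also hold.

*Proof.* The operator $U\mapsto\int|F_1F_3|U_2\,d\mu$ has norm at most $\Theta[F]$ on $L^\infty_v$. The symmetry $v_0\leftrightarrow v_2$, $v_1\leftrightarrow v_3$ gives the same bound on $L^1_v$, and hence on $L^r_v$. By (5), $W(z_0)\le C_k(W(z_2)+W(z_3))$. Working at a fixed position and then integrating over positions, we get
$$\|W\mathcal A[f^n]^\sharp(t)\|_{L^r}\lesssim\vartheta(t)\|W(f^n)^\sharp(t)\|_{L^r},$$
and likewise for $f$. By induction,
$$\|W(f^n)^\sharp(t)\|_{L^r}\le C\|Wu_0\|_{L^r}\exp\Big(C'\int_{t_0}^t\vartheta\Big).$$
Fatou's lemma transfers this bound to $f$, which proves the first claim.

Now take $r=1$ and $W=\langle v\rangle^k$, and let $\varphi=1,v,|v|^2$ for $k=0,1,2$ respectively. All integrals converge absolutely, so the symmetries of $dv\,d\mu$ give
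$$\int\varphi\,\mathcal C[F]\,dv=\iint F_1F_2F_3(\varphi_0+\varphi_1-\varphi_2-\varphi_3)\,d\mu\,dv=0$$
for $F=f(t,x,\cdot)$ and almost every $(t,x)$. Integrating the equation against $\varphi$ gives the conservation laws. ∎

*Proof of Theorem 1.* By (8), condition (3) allows us to apply Lemma 3 on $[0,\infty)$. Convergence of $f^\sharp(t)$ follows from (10). By Lemmas 1 and 2, Lemma 4 applies to the Picard iterates with $\vartheta=C\|f_0\|_m^2n_m^2$. ∎

Applying Lemma 4 with $r=\infty$ on successive subintervals gives one more fact. If $\kappa_m\in L^1(0,\tau)$, then every $X_m$-solution on $[0,\tau]$ with datum in $C_c$ is rapidly decreasing. Such a solution is unique by Lemma 3(b) in $X_{d,d}$.

## 4. The threshold $p=1/2$

Both counterexamples amplify a small bump through the exponential in (9). A related use of the loss term of the Boltzmann equation appears in Chen and Holmer [7]. Here $\nu$ has no sign, so we first construct a profile for which its positive part dominates. The profile consists of two thin orthogonal needles.

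**Lemma 5.** For $0<\theta\le\frac1{10}$ there is $P\in C_c^\infty(\mathbb R^d)$, supported in $\{1\le|w|\le3\}$, with $0\le P\le1$ and
$$\int P(a)P(b)\,d\mu\ge c_d\theta^{2d-3},\qquad\int P(a)P(a+b)\,d\mu\le C_d\theta^{2d-2}.$$

*Proof.* In this proof subscripts denote coordinates. For $j=1,2$ let
$$E_j=\{1\le w_j\le2,\ |w-w_je_j|\le\theta\},\qquad E_j'=\{\tfrac54\le w_j\le\tfrac74,\ |w-w_je_j|\le\tfrac\theta2\}.$$
Choose $P$ supported in $E_1\cup E_2$ and equal to $1$ on $E_1'\cup E_2'$.

Let $a\in E_j$ and $w\in a+a^\perp$. Then $w\cdot a=|a|^2\ge1$. So $w$ cannot lie in the other needle, where $|w\cdot a|\le4\theta+\theta^2<1$. The hyperplane $a+a^\perp$ is a graph over $e_j^\perp$ with area element $|a|/a_j\le2$. It therefore meets $E_j$ in area $O(\theta^{d-1})$. Since $|E_j|\lesssim\theta^{d-1}$, the upper bound follows.

For the lower bound take $a\in E_1'$ with $|a-a_1e_1|\le\theta/10$. These $a$ form a set of measure $\gtrsim\theta^{d-1}$. Take $\frac54\le b_2\le\frac74$ and $|(b_3,\dots,b_d)|\le\theta/4$. The equation $a\cdot b=0$ then determines $b_1$, with $|b_1|\le\theta/4$, so $b\in E_2'$. Hence $\mathcal H^{d-1}(E_2'\cap a^\perp)\gtrsim\theta^{d-2}$. ∎

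Fix a smooth radial cutoff $0\le\chi\le1$ on $\mathbb R^d$, equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$.

*Proof of Theorem 3.*

**Existence.** Fix $0<\gamma<\frac12$ with $2\gamma<q-q_*$. We use the time-dependent weights
$$m^t=\psi_t(|x|)\langle v\rangle^{-q},\qquad\psi_t(r)=\langle r\rangle^{-1/2}+t^{1/4}\langle r\rangle^{-3/4}.$$
Their doubling constants are bounded uniformly in $t$. For all $t$ we have $\psi_t(tr)\le t^{-1/2}(r^{-1/2}+r^{-3/4})$. For $t\le1$ we also have $\psi_t(tr)\le2(tr)^{\gamma-1/2}$. Therefore
$$n_{m^t}(t)^2\lesssim\min(t^{2\gamma-1},t^{-1}). \tag{11}$$

Since $\langle\xi\rangle\lesssim\langle w\rangle\langle w-\xi\rangle$, the function $M$ associated with $m^t$ satisfies
$$M(w)\lesssim t^{-1/2}\langle\xi\rangle^{-\gamma}\big(|w-\xi|^{\gamma-1/2}+|w-\xi|^{-3/4}\big)\langle w\rangle^{\gamma-q}.$$
By (6) and the choice of $\gamma$, this gives $\|M\|_{\mathcal R}\lesssim t^{-1/2}\langle\xi\rangle^{-\gamma}$. Lemma 2 now yields $\mathcal A[M](v)\lesssim\Gamma(t,z)m^t(z)$, where
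$$\Gamma(t,z)=t^{2\gamma-1}\quad(t\le1),\qquad\Gamma(t,z)=t^{-1}\langle v+x/t\rangle^{-\gamma}\quad(t>1).$$

We claim that
$$\int_0^t\Gamma(s,z)\,m^s(z)\,ds\lesssim m^t(z). \tag{12}$$
Let $s_0=\max(1,|x|)$. For $s\le s_0$ we have $m^s(z)\le2m^0(z)$. The substitution $y=|x|/s$ gives
$$\int_0^{s_0}\Gamma\,ds\le\frac1{2\gamma}+\int_1^\infty\langle y-|v|\rangle^{-\gamma}\frac{dy}y\lesssim1.$$
The last bound is uniform in $v$, by Hölder's inequality with $\langle\cdot\rangle^{-\gamma}\in L^{2/\gamma}(\mathbb R)$. For $s\ge s_0$ we have $\Gamma m^s\lesssim s^{-3/4}\langle x\rangle^{-3/4}\langle v\rangle^{-q}$, whose integral up to time $t$ is $O(m^t)$. This proves (12).

By (12), the Picard map is a contraction on the ball of radius $2\varepsilon$ for the norm $\sup_{t\ge0}\|f^\sharp(t)\|_{m^t}$. We obtain a global solution with
$$|f^\sharp(t)|\le2\varepsilon m^t,\qquad|f^\sharp(t)-f_0|\le C\varepsilon^3m^t. \tag{13}$$
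On bounded time intervals, $m^t$ is comparable to $m^0$ and $\kappa_{m^0}$ is integrable. So Lemma 3(b) applies in $X_{1/2,q}$.

By Lemmas 1 and 2, $\sup|\mathcal C[f](t)|\lesssim\varepsilon^2n_{m^t}(t)^2\sup|f(t)|$. The upper bound on $\sup|f(t)|$ follows from (11) and Gronwall's inequality.

**Growth.** By Lemma 5 we can fix $\theta$ so small that $\nu[P](0)>0$. For $3\le L\le\infty$ let
$$f_0=\eta\,\chi(x)\chi(v)+\eta\,\chi(x/L)\langle x\rangle^{-1/2}|v|^{1/2}P(v).$$
Then $\|f_0\|_{1/2,q}\le C\eta$ uniformly in $L$. For $1\le t\le L/3$,
$$t^{1/2}f_0(-tw,w)=\eta\,t^{1/2}\chi(tw)\chi(w)+\eta\Big(\frac{t|w|}{\langle tw\rangle}\Big)^{1/2}P(w).$$
The first term has $\mathcal R$-norm $O(\eta t^{3/2-d})$. Since $f(t,0,w)=f^\sharp(t,-tw,w)$, estimates (11) and (13) give
$$\|t^{1/2}f(t,0,\cdot)-\eta P\|_{\mathcal R}\lesssim\eta t^{-1/2}+\eta^3.$$
By Lemma 1,
$$t\,\nu[f](t,0,0)=\eta^2\nu[P](0)+O(\eta^2t^{-1/2}+\eta^4).$$
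Also $\int_0^1|\nu[f](t,0,0)|\,dt\lesssim\eta^2$ by (11). Since $f\ge0$, formula (9) at $z=0$ gives, for small $\eta$,
$$f(t,0,0)\ge\tfrac12\eta\,t^{c\eta^2}\qquad(1\le t\le L/3). \tag{14}$$
Take $L=\infty$ and $\eta=\varepsilon/C$. ∎

*Proof of Theorem 2 for $p\le\frac12$.* Increasing $q$ only increases the norm, so assume $q>q_*$. In the last construction fix $\eta$ so small that $\|f_0\|_{p,q}\le\varepsilon$. Then apply (14) at $\tau=L/3$ with $L$ finite and large. ∎

## 5. The threshold $q=d-3/2$

A packet with very large velocities leaves the region almost immediately. Its only lasting effect is to multiply the rest of the solution by a factor $e^{A(x)}$. We superpose many such packets at widely separated velocity scales.

In this section $m=\langle x\rangle^{-2d}\langle v\rangle^{-2d}$ and $\bar m=\sqrt m$. Note that $n_m(t)\le n_{\bar m}(t)\lesssim\langle t\rangle^{-1}$.

Let $\theta$ be small, let $P$ be as in Lemma 5, and put $\delta=\theta^{d-1}$. Let $g$ be the global $X_m$-solution with datum $g_0=\delta\chi(x)P(v)$. Define
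$$A(x)=\int_0^\infty\nu[g](t,x,0)\,dt.$$
By Lemma 3(b) and dominated convergence, $A$ is bounded and continuous.

By Lemma 3(a), $|g^\sharp-g_0|\le C\delta^3m$, with $C$ independent of $\theta$. Thus replacing $g(t)$ by $T_tg_0$ changes $A$ by $O(\delta^4)$. For $|x|\le2$, the function $T_tg_0(x,\cdot)$ lies between $0$ and $\delta P$, and it vanishes for $t\ge4$. For $x=0$ and $t\le\frac13$ it equals $\delta P$. Lemma 5 and the identity $\delta^2\theta^{2d-2}=\delta^4$ therefore give, for small $\theta$,
$$A(x)\ge-C\delta^4\quad(|x|\le2),\qquad A(0)\ge c\,\delta^4/\theta. \tag{15}$$
The constants depend only on $d$.

By (2), $g_\Lambda(t,x,v)=\Lambda^{-q_*}g(\Lambda t,x,v/\Lambda)$ is also a solution.

**Lemma 6.** Let $\theta$ be sufficiently small, depending only on $d$. Suppose $h\in C_c(\mathbb R^{2d})$ has an $X_{\bar m}$-solution $H$ on $[0,\tau]$. Then, for large $\Lambda$, the datum $e^{-A}h+g_\Lambda(0)$ has an $X_{\bar m}$-solution $f$ on $[0,\tau]$. Moreover, $\sup|f(\tau)-H(\tau)|\to0$ as $\Lambda\to\infty$.

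*Proof.* Put $m_\Lambda(x,v)=\Lambda^{-q_*}m(x,v/\Lambda)$, and define $\bar m_\Lambda$ in the same way from $\bar m$. Then $n_{m_\Lambda}(t)=\Lambda^{1/2}n_m(\Lambda t)$, and likewise for $\bar m$. Set
$$s=\Lambda^{-1/2},\qquad R=\Lambda^{1/8},\qquad w=Rm+m_\Lambda,\qquad\bar w=\bar m+R\bar m_\Lambda.$$
Both $w$ and $\bar w$ are weights, with doubling constants depending only on $d$. For $\Lambda\geq 1$,
$$\int_0^s\kappa_w\le C_d(R^2s+1)\le2C_d,\qquad\int_s^\infty\kappa_{\bar w}\le C_d\Big(1+\frac{R^2}{\Lambda s}\Big)\le2C_d. \tag{16}$$
Below, $C$ may depend on $h$ and $g$, but not on $\Lambda$.

**The interval $[0,s]$.** We have $\|g_\Lambda(0)\|_w\le C_d\delta$ and $\|e^{-A}h\|_w\le C/R$. By (16) and Lemma 3(a), for large $\Lambda$ the solution $f$ exists on $[0,s]$, and
$$|f^\sharp-g_\Lambda^\sharp|\le C(m+R^{-1}m_\Lambda),\qquad|f^\sharp|+|g^\sharp_\Lambda|\le C(m+m_\Lambda). \tag{17}$$
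By Lemmas 1 and 2, $\int_0^s\sup|\nu[f]|\,dt\le C$. With the Cauchy–Schwarz inequality they also give
$$\int_0^s\sup|\nu[f]-\nu[g_\Lambda]|\,dt\le C\int_0^s(n_m+R^{-1}n_{m_\Lambda})(n_m+n_{m_\Lambda})\,dt\le C(s^{1/2}+R^{-1}).$$

Next insert (17) into $\mathcal G[f]$ and expand. In each term containing $m_\Lambda$, bound one such factor by $\Lambda^{-q_*}$. In the remaining term, bound one factor $m$ by $1$. Applying Lemma 1 to the other two factors gives
$$\int_0^s\sup|\mathcal G[f]|\,dt\le C(\Lambda^{-q_*}+s).$$
Finally,
$$\int_0^s\nu[g_\Lambda]^\sharp(t,x,v)\,dt=\int_0^{\Lambda s}\nu[g](t,x+tv/\Lambda,v/\Lambda)\,dt\longrightarrow A(x),$$
uniformly on the support of $h$. This follows from the continuity of $\nu[g](t)$ and the bound $|\nu[g](t)|\le C\langle t\rangle^{-2}$.

Since $\sup g_\Lambda(0)\to0$, formula (9) now shows that $e_\Lambda:=\sup|f^\sharp(s)-h|\to0$.

**The interval $[s,\tau]$.** By (17),
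$$|f^\sharp(s)-h|\le\min(e_\Lambda,Cm)+Cm_\Lambda\le(Ce_\Lambda)^{1/2}\bar m+C\bar m_\Lambda.$$
Hence $\|f^\sharp(s)-h\|_{\bar w}\to0$. Since $\bar w\ge\bar m$, we also have $\|H^\sharp(s)-h\|_{\bar w}\to0$ and $\sup_{[0,\tau]}\|H^\sharp\|_{\bar w}\le C$.

By (16) and Lemma 3(c), $f$ extends to $[0,\tau]$ and $\|f^\sharp(\tau)-H^\sharp(\tau)\|_{\bar w}\to0$. This proves the lemma, because $\bar w\le2$ and, for fixed $\Lambda$, both $w$ and $\bar w$ are $O(\bar m)$. ∎

*Proof of Theorem 2 for $q\le q_*$.* Let $N=\lceil\delta^{-4}\rceil$ and $h_0=\theta e^{NA(x)}\chi(x)\chi(v)$. By (15), $h_0(0,0)\ge\theta e^{c/\theta}$, which exceeds $1/\varepsilon$ for small $\theta$. By Lemma 3 there is $0<\tau\le\varepsilon$ such that $h_0$ has the following property:

$(*)$ its $X_{\bar m}$-solution exists on $[0,\tau]$ and exceeds $1/\varepsilon$ at $(\tau,0,0)$.

For $n=1,\dots,N$ define $h_n=e^{-A}h_{n-1}+g_{\Lambda_n}(0)$. By Lemma 6 we can choose $\Lambda_1\ge1$ and $\Lambda_n>3\Lambda_{n-1}$ so that every $h_n$ has property $(*)$. Explicitly,
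$$h_N=\theta\chi(x)\chi(v)+\delta\chi(x)\sum_{n=1}^Ne^{-(N-n)A(x)}\Lambda_n^{-q_*}P(v/\Lambda_n).$$
The summands have disjoint velocity supports. By (15), the exponentials are bounded on $\{|x|\le2\}$ by a constant depending only on $d$. Hence $\|h_N\|_{p,q}\le C_{d,p}\,\theta<\varepsilon$, provided $\theta$ was chosen small enough.

The function $h_N$ is nonnegative, continuous and compactly supported. Its mollifications converge to it in $X_{\bar m}$ and in $X_{p,q}$. By Lemma 3(c), a sufficiently close mollification $f_0$ still has property $(*)$. ∎

## 6. Proof of Theorem 4

Let $d\ge3$ and $d'=d/(d-1)$.

**Lemma 7.** Uniformly in $v$, for every permutation $(i,j,l)$ of $(1,2,3)$,
$$\int|F_iF'_j|\,d\mu\lesssim\|\langle v\rangle^\ell F\|_{L^\rho}\|\langle v\rangle^\ell F'\|_{L^\rho}, \tag{18}$$
$$\int|F_iF'_jF''_l|\,d\mu\lesssim\|F\|_{L^\rho}\|F'\|_{L^\sigma}\|F''\|_{L^\sigma}. \tag{19}$$

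*Proof.*

**Step 1: hyperplane sections.** For an open set $E$ of finite measure, let $\Sigma_E(\omega)=\sup_s\mathcal H^{d-1}(E\cap\{w\cdot\omega=s\})$. Then
$$\|\Sigma_E\|_{L^d(\mathbb S^{d-1})}\lesssim|E|^{1/d'}.$$
This estimate goes back to Oberlin and Stein [9], and we include a proof.

Take $U\in C_c^\infty$ with $0\le U\le\mathbf 1_E$, and put $\beta(\omega)^2=\int_{\mathbb R}|\hat U(y\omega)|^2|y|^{d-1}dy$. By Plancherel's theorem, $\int\beta^2d\omega\lesssim|E|$. The Fourier slice theorem and the Cauchy–Schwarz inequality give, for every $\lambda>0$,
$$\sup_s\int_{w\cdot\omega=s}U\lesssim\int_{\mathbb R}|\hat U(y\omega)|\,dy\lesssim\lambda|E|+\lambda^{-(d-2)/2}\beta(\omega).$$
Optimizing in $\lambda$ gives the bound $|E|^{1-2/d}\beta(\omega)^{2/d}$. Integrate its $d$-th power over the sphere and let $U\uparrow\mathbf 1_E$.

**Step 2: sets.** We claim that, for Borel sets $E,E'$ of finite measure and $i\ne j$,
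$$\mu\{v_i\in E,\ v_j\in E'\}\lesssim(|E||E'|)^{1/d'}. \tag{20}$$
By symmetry and outer regularity, assume that $i=2$ and that $E'$ is open. The left side is at most $\frac12\int\Sigma_{E'}(\omega)J(\omega)\,d\omega$, where
$$J(\omega)=\int_0^\infty\mathbf 1_E(v+r\omega)r^{d-2}dr\lesssim\Big(\int_0^\infty\mathbf 1_E(v+r\omega)r^{d-1}dr\Big)^{1/d'}.$$
The last inequality follows by splitting the integral at $r=\lambda$ and optimizing. Hence $\|J\|_{L^{d'}}\lesssim|E|^{1/d'}$, and Hölder's inequality with Step 1 gives (20).

**Step 3: functions.** Let $F^*$ be the decreasing rearrangement of $|F|$. The sets $E_k=\{F^*(2^{k+1})<|F|\le F^*(2^k)\}$ satisfy $|E_k|\le2^{k+1}$, and $|F|\le\sum_{k\in\mathbb Z}F^*(2^k)\mathbf 1_{E_k}$ almost everywhere. Null sets contribute nothing, by (20).

Since $\ell+d/\rho>d-1$, Hölder's inequality gives $\|F\|_{L^r}\lesssim\|\langle v\rangle^\ell F\|_{L^\rho}$ for all $r$ near $d'$. Use $F^*(2^k)\le2^{-k/r}\|F\|_{L^r}$, with $r<d'$ for $k\geq 0$ and $r>d'$ for $k<0$. This gives $\sum_k2^{k/d'}F^*(2^k)\lesssim\|\langle v\rangle^\ell F\|_{L^\rho}$. So (20) implies (18).

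For (19) let $(r_1,r_2,r_3)=(\rho,\sigma,\sigma)$ and $\gamma_n=1/d'-1/r_n$. Then
$$\gamma_n>0,\qquad\sum_n\gamma_n=1/d',\qquad\sum_n1/r_n=2/d'\ge1.$$
Put $c_1(k)=2^{k/r_1}F^*(2^k)$, so that $\|c_1\|_{\ell^{r_1}}\lesssim\|F\|_{L^{r_1}}$. Define $c_2$ and $c_3$ in the same way from $F'$ and $F''$. Decompose the three functions, and apply (20) to the two sets with the smallest indices. With $\bar k=\max_nk_n$, the left side of (19) is at most
$$C\sum_{k_1,k_2,k_3}\ \prod_{n=1}^3c_n(k_n)\,2^{-\gamma_n(\bar k-k_n)}.$$
For fixed differences $\bar k-k_n$, sum over $\bar k$ using Hölder's inequality and $\sum_n 1/r_n\ge1$. Then sum the geometric series in the differences. ∎

The next lemma is a variant of the dispersive estimates of Castella and Perthame [6].

**Lemma 8.** Let $|u|\le\Psi(x)\langle v\rangle^{-k}$ and $\frac13\le s\le\frac23$. Suppose that $k>\ell+\frac23-s$ or that $(s,k)=(\frac23,\ell)$. Then
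$$\|\langle v\rangle^\ell T_tu\|_{L_x^\infty L_v^\rho}\lesssim t^{-s}\|\Psi\|_{L^{d/s}},\qquad\|T_tu\|_{L_x^{3d}L_v^\sigma}\lesssim t^{1/3-s}\|\Psi\|_{L^{d/s}}.$$

*Proof.* The first bound is Hölder's inequality in $v$. Indeed, $\|\Psi(x-t\,\cdot)\|_{L^{d/s}}=t^{-s}\|\Psi\|_{L^{d/s}}$ and $\langle v\rangle^{\ell-k}\in L^{d/(2/3-s)}$.

For the second, $\|T_tu\|_{L_v^\sigma}^\sigma\le\Psi^\sigma*K_t$, where $K_t(x)=t^{-d}\langle x/t\rangle^{-k\sigma}$. Let $1/y=1-\sigma(s-\frac13)/d$. Since $k>d-1-s$, we have $\|K_t\|_{L^y}=Ct^{-\sigma(s-1/3)}$ with $C$ finite. Apply Young's inequality. ∎

*Proof of Theorem 4.*

**The trilinear estimate.** Let $\mathcal Du(t)=\int_0^tT_{t-t'}u(t')\,dt'$, and let $\mathcal G(f,g,h)$ be the trilinear form of $\mathcal G$. By (5), $\langle v\rangle^\ell\lesssim\langle v_2\rangle^\ell+\langle v_3\rangle^\ell$. So (19) and Hölder's inequality in $(t,x)$ give
$$|\mathcal G(f,g,h)|\le\Psi(t,x)\langle v\rangle^{-\ell},\qquad\|\Psi\|_{L_t^{6/5}L_x^\rho}\lesssim\|f\|_S\|g\|_S\|h\|_S.$$
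Apply Lemma 8 with $s=\frac23$. By the Hardy–Littlewood–Sobolev inequality, convolution with $|t|^{-2/3}$ maps $L^{6/5}$ to $L^2$, and convolution with $|t|^{-1/3}$ maps $L^{6/5}$ to $L^6$. Therefore
$$\|\mathcal D\mathcal G(|f|,|g|,|h|)\|_S\lesssim\|f\|_S\|g\|_S\|h\|_S. \tag{21}$$

**Existence.** Define $\Phi(f)^\sharp$ by the right side of (9), with $t_0=0$. Let $\varepsilon=\|T_tf_0\|_S$ and $\|f\|_S,\|g\|_S\le B$. By (18), the exponents in (9) are $O(B^2)$. Hence (21) gives $\|\Phi f\|_S\le e^{CB^2}(\varepsilon+CB^3)$. Also,
$$|\Phi f-\Phi g|(t)\le Ce^{CB^2}\Big(B\,\|\mathbf 1_{[0,t]}(f-g)\|_S\,U(t)+\mathcal D\big|\mathcal G[f]-\mathcal G[g]\big|(t)\Big), \tag{22}$$
where $U=T_t|f_0|+\mathcal D\mathcal G[|f|]$ satisfies $\|U\|_S\le\varepsilon+CB^3$.

For small $\varepsilon$, it follows that $\Phi$ is a contraction on the ball of radius $2\varepsilon$. For its fixed point $f$, both $\nu[f]^\sharp$ and $\mathcal G[|f|]^\sharp$ are locally integrable along almost every characteristic. So $f$ is a solution. The map $\Phi$ preserves nonnegativity when $f_0\ge0$.

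Lemma 4 applies to the iterates $f^n=\Phi^n(0)$, by (18), with
$$\vartheta(t)=C\Big(\sum_n\|\langle v\rangle^\ell(f^{n+1}-f^n)(t)\|_{L^\infty_xL^\rho_v}\Big)^2\in L^1(0,\infty).$$
This gives the conservation laws and the convergence in $L^r$.

**Uniqueness.** Any two solutions $f,g\in S$ with datum $f_0$ are fixed points of $\Phi$. Suppose they agree up to time $t_1$, and let $I=[t_1,t_1+\eta]$. By (21) and (22),
$$\|\mathbf 1_I(f-g)\|_S\le C_{f,g}\big(\|\mathbf 1_IU\|_S+\|\mathbf 1_If\|_S^2+\|\mathbf 1_Ig\|_S^2\big)\|\mathbf 1_I(f-g)\|_S.$$
The bracket tends to $0$ with $\eta$. So $f=g$ beyond $t_1$, and hence for all times.

**Data satisfying (4).** Choose $d-\frac53<\ell<q-\frac16$. Then Lemma 8 applies with $k=q$ for all $s$ near $\frac12$. View its two left sides, with $u=\Psi\langle v\rangle^{-q}$, as sublinear operators sending $\Psi$ to functions of $t$. They map $L^{d/s}$ to $L^{1/s,\infty}$ and to $L^{1/(s-1/3),\infty}$ respectively.

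Apply the Marcinkiewicz theorem for Lorentz spaces [11, Chapter V], with one value of $s$ on each side of $\frac12$. The two operators then map $L^{2d,2}$ to $L^2$ and to $L^{6,2}\subset L^6$. Thus $\|T_tf_0\|_S\lesssim\|\Psi\|_{L^{2d,2}}$. ∎

## 7. Proof of Theorem 5

Let $u$ be a Borel function on $(\mathbb R^{2d})^{k+2}$, and let $Z=(z^1,\dots,z^k)$. Write $u_j[\zeta,\zeta',\zeta'']$ for the value of $u$ at $(Z,\zeta',\zeta'')$ with $z^j$ replaced by $\zeta$. Define
$$Q_k(t)u(Z)=\sum_{j=1}^k\int\big(u_j[z_1,z_2,z_3]+u_j[z_0,z_2,z_3]-u_j[z_0,z_1,z_3]-u_j[z_0,z_1,z_2]\big)\,d\mu,$$
where in the $j$-th term the points $z_i$ are given by (7) with $z=z^j$.

Let $u^{(k)}=f^{(k)\sharp}$, with $\sharp$ acting in all $k$ variables. The mild form of the hierarchy in [5] is
$$u^{(k)}(t)=f_0^{(k)}+\int_0^tQ_k(s)u^{(k+2)}(s)\,ds,\qquad k\ge1. \tag{23}$$
Lemma 2 gives
$$\|Q_k(t)u\|_{(k)}\le k\,\kappa_m(t)\|u\|_{(k+2)},$$
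and $K=\int_0^\infty\kappa_m$ is finite by (8). This bound holds at each fixed time. We can therefore use a time-ordered Duhamel expansion, as Rosenzweig and Staffilani [10] did locally in time for the homogeneous hierarchy. The board game argument of [5] is not needed.

**Existence.** Define
$$u^{(k)}(t)=\sum_{n\ge0}\int_{t>t_1>\dots>t_n>0}Q_k(t_1)Q_{k+2}(t_2)\cdots Q_{k+2n-2}(t_n)f_0^{(k+2n)}\,dt_n\cdots dt_1.$$
The $n$-th term has norm at most
$$B\lambda^k\,\frac{k(k+2)\cdots(k+2n-2)}{n!}\,(K\lambda^2)^n. \tag{24}$$
By the binomial series, these bounds sum to $B\lambda^k(1-2K\lambda^2)^{-k/2}$. Absolute convergence justifies termwise substitution into (23), so the series is a solution.

**Uniqueness.** Let $u^{(k)}$ be the difference of two solutions with the same data, with $\|u^{(k)}(t)\|_{(k)}\le CR^k$ on $[0,T]$. Split $[0,T]$ into finitely many intervals $I$ with $2R^2\int_I\kappa_m<1$.

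Suppose that all $u^{(k)}$ vanish at the left endpoint of $I$. Iterating (23) $n$ times bounds $\sup_I\|u^{(k)}\|_{(k)}$ by (24), with $(B,\lambda,K)$ replaced by $(C,R,\int_I\kappa_m)$. This is the $n$-th term of a convergent series, so it tends to $0$. Hence all $u^{(k)}$ vanish on $I$. Induction over the intervals completes the proof. ∎
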